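\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\title{On the unique recovery of gauge fields, hopping amplitudes\\ and springs on crystal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether boundary or scattering measurements determine all the coefficients of a difference operator on a crystal lattice in dimension two or higher. The coefficients may be matrices, need not be symmetric, and may couple distant sites. We prove that, under a local ellipticity condition, the Dirichlet-to-Neumann matrix of any finite set determines the operator up to gauge. It follows that the scattering amplitude at one regular energy determines a finitely supported magnetic or Yang--Mills field together with the electric potential, and that two energies determine the hopping amplitudes as well. We also characterize the Bravais lattices of springs whose stiffnesses are determined by the static boundary response. The proof slices the lattice in all directions and shows that the resulting localized solutions single out each site.
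\end{abstract}

\section{Introduction}

Inverse boundary value problems ask for the coefficients of an equation inside a body, given the response of the body at its surface. For the conductivity equation in dimension three or higher, uniqueness goes back to Sylvester and Uhlmann \cite{SU}. The theory was later extended to equations with a gauge symmetry. Boundary data determine magnetic and Yang--Mills potentials up to gauge \cite{NSU,Eskin}, and scattering data at one energy determine magnetic and electric fields \cite{ER}.

The lattice counterparts of these models are tight-binding Hamiltonians and lattice gauge fields, and the counterpart of an elastic body is a network of springs. The oscillating solutions behind the continuous theory are not available on a lattice. For non-planar lattices, the global uniqueness theorems at fixed energy that we know of recover one scalar quantity, a conductivity or a potential. Here every coefficient of the operator is unknown.

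Let $d\ge2$ and $k\ge1$. Let $X\subset\R^d$ be a finite union of translates of a lattice $\Gamma$ of rank $d$, and let $G$ be a graph on $X$ whose edges have bounded length. We write $\cN(x)$ for the set of neighbors of a site $x$, and put $\cN[x]=\cN(x)\cup\{x\}$ and $P_x=\conv\cN[x]$. An \emph{operator on $G$} acts on functions $u:X\to\C^k$ by
\[
(Lu)_x=\sum_{y}L_{xy}u_y,\qquad L_{xy}\in\C^{k\times k},\qquad L_{xy}=0\ \text{ for }y\notin\cN[x].
\]
For a finite set $D\subset X$, let $\partial D$ be the set of sites outside $D$ with a neighbor in $D$, and let $\overline D=D\cup\partial D$. If the submatrix $L(D;D)$ is invertible, the Dirichlet problem in $D$ is uniquely solvable, and the Dirichlet-to-Neumann (DtN) matrix is
\[
\Lambda_L=L(\partial D;\partial D)-L(\partial D;D)L(D;D)^{-1}L(D;\partial D).
\]
A finite network on $\overline D$ fits into this setting: one completes it by known coefficients outside $D$, which adds a known matrix to $\Lambda_L$.

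A \emph{gauge} is a block diagonal operator $h=(h_x)_{x\in X}$ with invertible blocks. If the gauges $g$ and $h$ equal the identity outside $D$, then $\Lambda_{gLh}=\Lambda_L$. The inverse problem is whether this is the only obstruction to uniqueness.

We have two families of graphs in mind. A \emph{Bravais graph} has $X=\Gamma$ and $\cN(x)=x+S$, where $S=-S$ is any finite subset of $\Gamma\setminus\{0\}$ spanning $\R^d$. Examples are the hypercubic, triangular, face-centered and body-centered lattices, with couplings of any finite range. The \emph{diamond graph} is built from the vertices $s_0,\dots,s_d$ of a regular simplex centered at $0$. Here $\Gamma$ is generated by the $s_i-s_j$, $X=\Gamma\cup(\Gamma+s_0)$, and each $x\in\Gamma$ is joined to the sites $x+s_i$. For $d=2$ it is the honeycomb. In both families, we call the edge $xy$ and the block $L_{xy}$ \emph{extreme} if $y$ is a vertex of $P_x$.

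We next state the structural assumption. For a row vector $\xi\ne0$, the function $\xi L_x=(\xi L_{xy})_{y\in X}$ is called a \emph{star} centered at $x$. Let $Z$ be the finite set of nonzero differences $y-z$ with $y,z$ in a common $\cN[x]$. A direction $\theta\in\R^d$ is \emph{generic} if it is orthogonal to no element of $Z$. The possible leading coefficients at $y$ of stars centered at $x$ form the space
\[
I_\theta(x,y)=\{\xi L_{xy}:\ \xi\in\C^{1\times k},\ \ \xi L_{xz}=0\text{ whenever }\theta\cdot z>\theta\cdot y\}.
\]
We call $L$ \emph{elliptic} if the following conditions hold.
\begin{itemize}
\item[(E1)] The convex hull of the support of every star has dimension at least two and contains the center in its relative interior.
\item[(E2)] $\C^{1\times k}=\bigoplus_xI_\theta(x,y)$ for every generic $\theta$ and every $y\in X$.
\item[(E3)] No star centered at $y\ne x$ is supported in $P_x$.
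\end{itemize}
On a Bravais or diamond graph, \emph{every operator with invertible extreme blocks is elliptic} (Lemma~\ref{lem:examples}). The other blocks are unrestricted. Our main theorem answers the question above for all elliptic operators.

\begin{theorem}[Uniqueness up to gauge]\label{thm:main}
Let $D\subset X$ be finite. Let $L$ and $L'$ be elliptic operators on $G$ whose blocks agree outside $\overline D\times\overline D$, with $L(D;D)$ and $L'(D;D)$ invertible. Then $\Lambda_L=\Lambda_{L'}$ if and only if $L'=gLh$ for gauges $g$ and $h$ that equal the identity outside $D$.
\end{theorem}

\begin{corollary}\label{cor:models}
In Theorem~\ref{thm:main}, let $G$ be a Bravais or diamond graph and let $\Lambda_L=\Lambda_{L'}$.
\begin{enumerate}
\item[{\rm(i)}] {\rm(Gauge fields with potentials.)} If $L_{xy}=L_{yx}^*$ and $L'_{xy}=(L'_{yx})^*$ are unitary on every edge, then $L'=h^*Lh$ with $h$ unitary.
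\item[{\rm(ii)}] {\rm(Anisotropic and matrix conductivities.)} If $L$ and $L'$ are symmetric and annihilate the constant functions, then $L=L'$.
\item[{\rm(iii)}] {\rm(Non-reversible random walks.)} If $k=1$, and $I-L$ and $I-L'$ are stochastic matrices with zero diagonal, then $L=L'$.
\end{enumerate}
\end{corollary}

The first application is to inverse scattering. Let $G$ be a Bravais or diamond graph. Let $H_0$ be a self-adjoint $\Gamma$-periodic operator on $G$ whose blocks are scalar multiples of the identity, nonzero on extreme edges. Let $\widehat H_0(z)$ be the Floquet matrix of the underlying scalar operator, which has size one or two. We call $\lambda\in\R$ \emph{regular} if the Laurent polynomial $F_\lambda(z)=\det(\widehat H_0(z)-\lambda)$ is irreducible, has a zero on the unit torus, and has nonzero gradient at all such zeros. For the adjacency operator of $\Z^d$, every non-threshold energy in the spectrum is regular. For the adjacency operators of the other lattices named above, all but finitely many are (Lemma~\ref{lem:regular}).

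A \emph{local perturbation} of $H_0$ is a self-adjoint operator $H$ on $G$, with invertible extreme blocks, such that $H-H_0$ has finitely many nonzero blocks. Its scattering amplitude is recalled in Section~\ref{sec:scattering}.

\begin{theorem}[Inverse scattering]\label{thm:scattering}
Let $H$ and $H'$ be local perturbations of $H_0$.
\begin{enumerate}
\item[{\rm(i)}] Their scattering amplitudes agree at a regular energy $\lambda$ if and only if $H'-\lambda=h^*(H-\lambda)h$ for a gauge $h$ that equals the identity outside a finite set.
\item[{\rm(ii)}] Suppose that the extreme blocks of $H$ and $H'$ are those of $H_0$ multiplied by unitary matrices. If the amplitudes agree at one regular energy, then $H'=h^*Hh$ for a unitary gauge $h$.
\item[{\rm(iii)}] In general, if the amplitudes agree at two regular energies, then $H'=h^*Hh$ for a unitary gauge $h$.
\end{enumerate}
\end{theorem}

Part (ii) covers magnetic and Yang--Mills Schr\"odinger operators. Part (i) shows that the second energy in (iii) is needed.

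The second application is to elasticity. On a Bravais graph, put a spring of stiffness $\kappa_{xy}=\kappa_{yx}>0$ on each edge with an end in $D$, and a mass $m_x\ge0$ at each $x\in D$. Complete the network by unit springs and zero masses. With $\hat s=s/|s|$, displacements $u_x\in\C^d$ of frequency $\omega\in\R$ are governed by
\begin{equation}\label{eq:spring}
(Lu)_x=\sum_{s\in S}\kappa_{x,x+s}\,\hat s\hat s^{T}(u_x-u_{x+s})-\omega^2m_xu_x .
\end{equation}
The blocks on the edges now have rank one. The matrix $\Lambda_L$ is the \emph{response} at frequency $\omega$.

\begin{theorem}[Spring networks]\label{thm:springs}
The static response $(\omega=0)$ determines the stiffnesses for every finite $D$ if and only if
\begin{equation}\label{eq:S}
S\setminus\R s\ \text{ spans }\R^d\text{ for every }s\in S.
\end{equation}
Under \eqref{eq:S}, the response at any one frequency $\omega\neq0$ at which it is defined determines both the stiffnesses and the masses.
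\end{theorem}

Condition \eqref{eq:S} holds for nearest-neighbor springs on the triangular, face-centered and body-centered lattices.

The proof of Theorem~\ref{thm:main} starts from the slicing idea by which Deng and Jin \cite{DJ}, following Curtis and Morrow \cite{CM}, recovered scalar conductivities on a hypercubic box. They use solutions that vanish on one side of a slice. These can be recognized from the data, and their annihilator is described by the rows of the operator. Deng and Jin then recover the conductivity by induction over parallel slices. We instead compare the slices through one site in all directions. The new step, Proposition~\ref{prop:point}, shows that a functional annihilating all the corresponding localized solutions is an evaluation at that site. Thus the data determine the interior values of every solution up to gauge, before any coefficient is known.

We close with an account of earlier work. Circular planar resistor networks are completely understood \cite{CGV,CIM}. Scalar conductivities on non-planar graphs are treated in \cite{DJ} and in the layering theory of Jekel \cite{Jekel}, which applies to box products and subgraphs; the scalar case of Corollary~\ref{cor:models}(ii) overlaps with these results. A scalar potential on $\Z^d$ is determined by boundary data \cite{Morioka,HM}, and mesh-uniform stability for potentials is studied in \cite{EG,LW}. Isozaki and Morioka \cite{IM} recovered a finitely supported potential on $\Z^d$ from the scattering matrix at one energy. Ando, Isozaki and Morioka \cite{AIM} extended this to other lattices, including the honeycomb, and treated conductivities by the planar theory. Neither work allows unknown magnetic phases or recovers hopping amplitudes and potentials together.

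For complex and matrix weights on general graphs, the closest results are those of Boyer, Garzella and Guevara Vasquez \cite{BGG} and of Draper et al.\ \cite{DGTWZ}. The latter work formulates the inverse problem for networks of springs and masses. These results give uniqueness in a generic or local sense, provided that the linearized problem is injective at some point. Theorems~\ref{thm:main} and \ref{thm:springs} are global and need no such hypothesis. To our knowledge, global uniqueness was open for gauge fields and for spring networks on three-dimensional lattices.

Two further ideas are borrowed. The proof of Proposition~\ref{prop:point} is modeled on the combinatorial computation of the cohomology of toric line bundles \cite[\S3.5]{Fulton}, although it uses no toric geometry. The use of an irreducible Fermi variety in Lemma~\ref{lem:division} follows Kuchment and Vainberg \cite{KV}.

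Section~\ref{sec:localized} introduces the localized solutions, and Section~\ref{sec:properties} derives the properties of elliptic operators that we need. Theorem~\ref{thm:main} and Corollary~\ref{cor:models} are proved in Section~\ref{sec:proof}, and the two applications in Section~\ref{sec:applications}. Section~\ref{sec:discussion} describes the reconstruction and the role of the hypotheses.

A \emph{solution} is a function on all of $X$, of arbitrary growth, with $Lu=0$. For $A\subset X$, we denote by $\cF(A)$ the space of functions $X\to\C^{1\times k}$ with finite support contained in $A$, and we put $\cF=\cF(X)$. An element $f\in\cF$ acts on functions by $\langle f,u\rangle=\sum_xf_xu_x$. The space of \emph{relations} of $L$ is $\cR(L)=\{cL:c\in\cF\}$, where $cL=\sum_xc_xL_x$. The words ``higher'' and ``lower'' refer to the value of $\theta\cdot x$.

\section{Localized solutions}\label{sec:localized}

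This section concerns the solutions that vanish on a corner of the lattice. We describe their annihilator and show that they can be recognized from outside any finite set. For $A\subset X$, let
\[
\cU_L(A)=\{u:\ Lu=0,\ u|_A=0\}.
\]
The first lemma is the form taken here by \cite[Lemma 2.1]{DJ}.

\begin{lemma}\label{lem:duality}
Let $L$ be an operator on $G$ and let $A\subset X$.
\begin{enumerate}
\item[{\rm(i)}] An element $f\in\cF$ annihilates $\cU_L(A)$ if and only if $f\in\cR(L)+\cF(A)$.
\item[{\rm(ii)}] A function on $A$ extends to a solution if and only if it is annihilated by $\cR(L)\cap\cF(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebraic dual of $\cF$ is the space of all functions $X\to\C^k$, and $Lu=0$ means that $u$ vanishes on $\cR(L)$. Thus $\cU_L(A)$ is the annihilator of $\cR(L)+\cF(A)$. Every subspace is the common kernel of the functionals vanishing on it, which gives (i).

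The condition in (ii) is clearly necessary. If it holds, the function defines a functional on $\cF(A)+\cR(L)$ that vanishes on $\cR(L)$. Any linear extension to $\cF$ is a solution.
\end{proof}

The generic directions form finitely many open convex cones, which we call \emph{chambers}. For a chamber $\sigma$ and a site $p$, define the \emph{corner}
\[
C_\sigma(p)=\{y\in X:\ \theta\cdot y\le\theta\cdot p\ \text{ for all }\theta\in\sigma\}.
\]
It contains $p$, and lies on the lower side of every slice through $p$ with normal in $\overline\sigma$. The elements of $\cU_L(C_\sigma(p))$ are our localized solutions. The next lemma plays the role of \cite[Lemmas 3.1 and 4.1]{DJ}.

\begin{lemma}\label{lem:corner}
Let $L$ be elliptic. A solution that vanishes at all but finitely many sites of a corner vanishes on the whole corner. In particular, every finitely supported solution is zero.
\end{lemma}

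\begin{proof}
Suppose that the solution $u$ is a counterexample on $C_\sigma(p)$. Fix $\theta\in\sigma$, and let $y$ be a lowest site of the corner with $u_y\ne0$. By (E2), any row vector $w$ can be written as $w=\sum_{x\in\cN[y]}\xi_xL_{xy}$, where each $\xi_xL_x$ vanishes at all sites higher than $y$.

Let $z\ne y$ belong to the support of some $\xi_xL_x$. Then $z-y\in Z$, so $\theta\cdot(z-y)<0$, and this sign is the same throughout $\sigma$. Hence $z\in C_\sigma(p)$, and $u_z=0$ by the choice of $y$. It follows that
\[
0=\sum_x\xi_x(Lu)_x=wu_y .
\]
Since $w$ is arbitrary, this contradicts $u_y\ne0$.
\end{proof}

\section{Properties of elliptic operators}\label{sec:properties}

We first show that a sum of stars cannot cancel at its extreme points. We then compare the corners at one site, and finally verify ellipticity for the models of the introduction.

\begin{lemma}[Property 1: Supports of relations]\label{lem:support}
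Let $L$ be elliptic and let $0\ne c\in\cF$. Then every $c_xL_x$ is supported in $\conv\supp(cL)$. In particular $cL\ne0$. Moreover, for each $p\in X$, the values $u_p$ of the solutions fill $\C^k$.
\end{lemma}

\begin{proof}
Let $Y$ be the union of the supports of the $c_xL_x$. It is finite, and nonempty by (E1). Let $y$ be a vertex of $\conv Y$, and choose a generic $\theta$ for which $y$ is the unique highest point of $Y$. Then $c_xL_{xy}\in I_\theta(x,y)$ for all $x$, and one of these vectors is nonzero. The sum in (E2) is direct, so $(cL)_y\ne0$. Thus $\conv Y=\conv\supp(cL)$.

By (E1), no nonzero relation is therefore supported at a single site. If $vu_p=0$ for all solutions $u$, then $v\delta_p\in\cR(L)$ by Lemma~\ref{lem:duality}(i) with $A=\emptyset$, and so $v=0$.
\end{proof}

\begin{proposition}[Property 2: Corners determine their apex]\label{prop:point}
Let $L$ be elliptic, $p\in X$ and $f\in\cF$. If $f$ annihilates $\cU_L(C_\sigma(p))$ for every chamber $\sigma$, then there is a row vector $v$ such that $\langle f,u\rangle=vu_p$ for all solutions $u$.
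\end{proposition}

\begin{proof}
Translate so that $p=0$. By Lemma~\ref{lem:duality}(i), for each chamber $\sigma$ there is $c^\sigma\in\cF$ such that $f-c^\sigma L$ is supported in $C_\sigma(0)$. We assemble these into one $c\in\cF$ for which $f-cL$ is supported at $0$. This will prove the proposition.

Let $Y\subset X$ be a finite set containing $0$, $\supp f$, and $\cN[x]$ for every $x\in\bigcup_\sigma\supp c^\sigma$. Consider the hyperplanes $z^\perp$ with $z\in Z\cup(Y\setminus\{0\})$, and call the components of their complement \emph{cells}. Each cell $\tau$ lies in one chamber $\sigma$, and we put $c^\tau=c^\sigma$. By the definition of a corner,
\begin{equation}\label{eq:vanish}
(f-c^\tau L)_y=0\qquad\text{if }\theta\cdot y>0\text{ for some }\theta\in\overline\tau .
\end{equation}

\medskip\noindent\textbf{Step 1: Crossing one hyperplane.}
Let $\theta$ lie on exactly one of the hyperplanes, and let $\tau,\tau'$ be the two cells adjacent to $\theta$. By \eqref{eq:vanish}, the relation $(c^\tau-c^{\tau'})L$ is supported in the half-space $\{y:\theta\cdot y\le0\}$. By Lemma~\ref{lem:support}, so is each $(c^\tau_x-c^{\tau'}_x)L_x$. Hence
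\begin{equation}\label{eq:jump1}
c^\tau_xL_{xy}=c^{\tau'}_xL_{xy}\qquad\text{for all }x,\text{ if }\theta\cdot y>0 .
\end{equation}
We also claim that
\begin{equation}\label{eq:jump2}
c^\tau_x=c^{\tau'}_x\qquad\text{if }\theta\cdot x\ge0 .
\end{equation}
Otherwise $(c^\tau_x-c^{\tau'}_x)L_x$ is a star. The function $y\mapsto\theta\cdot y$ is nonpositive on the convex hull of its support and nonnegative at the relative interior point $x$, so it vanishes on the hull. By (E1) the hull has dimension at least two. Then $\theta$ is orthogonal to two non-parallel elements of $Z$, contrary to its choice.

\medskip\noindent\textbf{Step 2: Definition of $c$.}
For $y\in Y\setminus\{0\}$, call a cell \emph{$y$-positive} if $\theta\cdot y>0$ on it. Any two cells are joined by a segment that crosses the hyperplanes one at a time. If both cells are $y$-positive, then $\theta\cdot y>0$ along the segment. Therefore \eqref{eq:jump1} and \eqref{eq:jump2} give:
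\begin{itemize}
\item[(a)] for each $x$, the vector $c^\tau_xL_{xy}$ is the same for all $y$-positive cells $\tau$;
\item[(b)] the vector $c^\tau_y$ is the same for all $y$-positive cells $\tau$;
\item[(c)] the vector $c^\tau_0$ is the same for all cells $\tau$.
\end{itemize}
Let $c_y$ be the common value in (b), let $c_0$ be the common value in (c), and put $c=0$ outside $Y$. Then $\supp c\subset\bigcup_\sigma\supp c^\sigma$, so $f-cL$ is supported in $Y$.

\medskip\noindent\textbf{Step 3: Vanishing away from $0$.}
Fix $y\in Y\setminus\{0\}$ and $x\in Y$. We claim that $c^\tau_x=c_x$ for at least one $y$-positive cell $\tau$. For $x=0$ this is (c). If $x\ne0$ is not a negative multiple of $y$, some cell is both $x$-positive and $y$-positive. If $x$ is a negative multiple of $y$, choose $\theta\in y^\perp$ lying on no other hyperplane. One of the two adjacent cells is $x$-positive and the other is $y$-positive, and \eqref{eq:jump2} applies because $\theta\cdot x=0$. This proves the claim.

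By (a), we now have $c_xL_{xy}=c^\tau_xL_{xy}$ for every $y$-positive cell $\tau$. Fixing such a cell, summing over $x$ and using \eqref{eq:vanish}, we obtain $(f-cL)_y=(f-c^\tau L)_y=0$.
\end{proof}

\begin{lemma}[Ellipticity of the models]\label{lem:examples}
The following operators are elliptic:
\begin{enumerate}
\item[{\rm(i)}] an operator with invertible extreme blocks on a Bravais or diamond graph;
\item[{\rm(ii)}] the operator \eqref{eq:spring}, if \eqref{eq:S} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The support of every star centered at $x$ has convex hull $P_x$. The polytopes $P_x$ all have the same positive volume, and $x$ is the centroid of $P_x$. This gives (E1) and (E3). The space $I_\theta(x,y)$ is $\C^{1\times k}$ if $y$ is the highest neighbor of $x$, and is zero otherwise. Adjacent sites satisfy $\cN(y)-y=-(\cN(x)-x)$. Thus $y$ is the highest neighbor of $x$ exactly when $x$ is the lowest neighbor of $y$, and (E2) follows.

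(ii) Apart from $x$ itself, the support of $\xi L_x$ is $x+S_\xi$, where $S_\xi=\{s\in S:\xi s\ne0\}$. This set is symmetric. By \eqref{eq:S} it is not contained in a line, which gives (E1).

Let $\theta$ be generic and $s\in S\cup\{0\}$. The elements of $S$ of positive height span $\R^d$, so $I_\theta(y-s,y)=0$ if $\theta\cdot s\le0$. If $\theta\cdot s>0$, then $I_\theta(y-s,y)$ is $\C s^T$ when $s$ is not in the span of the higher elements of $S$, and is zero otherwise. The vectors $s$ of the first kind form a basis of $\R^d$, which gives (E2).

For (E3), suppose that a star $\xi L_y$ is supported in $P_x$. Let $\eta\ne0$ be the real or the imaginary part of $\xi$, and let $T$ be the set of $s\in S$ that maximize $\eta s$. Then $\pm T\subset S_\xi$, so $(y-x)\pm T\subset\conv S$. This forces $\eta(y-x)=0$. Consequently translation by $y-x$ maps the face $\conv T$ of $\conv S$ into itself, and $y=x$.
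\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof has two steps. We first show that the exterior values of the solutions determine the operator up to gauge. We then extract these values from the DtN matrix. Throughout, $O=X\setminus D$.

\subsection{Recovery from exterior values of solutions}

The following statement does not require the Dirichlet problem to be solvable.

\begin{theorem}\label{thm:exterior}
Let $L$ and $L'$ be elliptic operators on $G$, let $D$ be finite, and suppose that
\begin{equation}\label{eq:exterior}
\{u|_O:Lu=0\}=\{u'|_O:L'u'=0\}.
\end{equation}
Then $L'=gLh$ for gauges $g,h$ with $h=I$ on $O$. Moreover, $g_x=I$ whenever $L'_x=L_x$ and $\cN[x]\subset O$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:corner}, a solution of either operator is determined by its values on $O$. Hence the rule $u|_O=u'|_O$ defines a linear bijection $u\leftrightarrow u'$ between the two solution spaces.

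Fix $p\in D$ and a row vector $w$. Since $\cU_L(O)=0$, Lemma~\ref{lem:duality}(i) gives $f\in\cF(O)$ with $w\delta_p-f\in\cR(L)$. Thus
\[
wu_p=\langle f,u\rangle=\langle f,u'\rangle
\]
for all corresponding solutions. If $u'$ vanishes on $C_\sigma(p)$, then $u$ vanishes on $C_\sigma(p)\setminus D$, and $u_p=0$ by Lemma~\ref{lem:corner}. So $f$ annihilates $\cU_{L'}(C_\sigma(p))$ for every $\sigma$. Proposition~\ref{prop:point}, applied to $L'$, gives $v$ with $wu_p=vu'_p$.

Letting $w$ run through a basis, we obtain a matrix $h_p$ with $u_p=h_pu'_p$ for all corresponding solutions. It is invertible, because the values $u_p$ fill $\C^k$. With $h=I$ on $O$, the bijection is $u=hu'$.

Now $\xi L'_xh^{-1}$ annihilates all solutions of $L$, so it equals $cL$ for some $c\in\cF$. It is supported in $P_x$. By Lemma~\ref{lem:support} and (E3), $c$ is supported at $x$. Letting $\xi$ run through a basis, we get $L'_x=g_xL_xh$ for a matrix $g_x$. This matrix is invertible because the stars of $L'$ are nonzero. Finally, if $L'_x=L_x$ and $\cN[x]\subset O$, then $(g_x-I)L_x=0$, and so $g_x=I$.
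\end{proof}

\subsection{Recovery from the DtN matrix}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Gauge invariance is immediate from the definition of $\Lambda_L$. Conversely, let $\Lambda_L=\Lambda_{L'}$, and consider
\[
\Sigma_L=L(O;O)-L(O;D)L(D;D)^{-1}L(D;O).
\]
This matrix agrees with $\Lambda_L$ on $\partial D\times\partial D$ and with $L$ elsewhere, so $\Sigma_L=\Sigma_{L'}$. Its kernel consists of the restrictions to $O$ of the solutions. Thus \eqref{eq:exterior} holds, and $L'=gLh$ with $h=I$ on $O$.

It follows that $\Sigma_L=\Sigma_{L'}=g|_O\,\Sigma_L$, that is, $(g_x-I)(\Sigma_L)_x=0$ for $x\in O$. For $\xi\neq0$, the function $\xi(\Sigma_L)_x$, extended by zero to $D$, is the relation $cL$ with $c=\xi\delta_x-\xi L(x;D)L(D;D)^{-1}$. It is nonzero by Lemma~\ref{lem:support}. Hence $g_x=I$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
(i) Suppose that $h_y$ is unitary and $g_y=h_y^*$, and let $x\in\cN(y)$. The identities $L'_{xy}=g_xL_{xy}h_y$ and $L'_{yx}=g_yL_{yx}h_x$ give
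\[
g_x=L'_{xy}h_y^*L_{yx},\qquad h_x=L_{xy}h_yL'_{yx}.
\]
So the same holds at $x$. Every site is joined to $O$ by a path, and the claim follows.

(ii) For a constant function $e$, the function $he-e$ is a finitely supported solution of $L$. Thus $h=I$ by Lemma~\ref{lem:corner}. The same argument applied to $L'=h^TLg^T$ gives $g=I$.

(iii) As in (ii), $h=1$. Both operators have unit diagonal, so $g=1$.
\end{proof}

\begin{remark}\rm
Corollary~\ref{cor:models}(ii) includes the finite element Calder\'on problem on a voxel grid. Let a conductivity $\gamma>0$ be constant on each unit cube $Q$ of $[0,n]^d$, $n\ge2$, extend it by $1$, and use multilinear elements. Then $S=\{-1,0,1\}^d\setminus\{0\}$. The extreme edges are the long diagonals of the cubes, where the stiffness matrix has the entry $-d\,6^{1-d}\gamma_Q\ne0$. Hence the discrete DtN matrix determines every $\gamma_Q$, with no refinement of the mesh.
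\end{remark}

\section{Proofs of Theorems~\ref{thm:scattering} and \ref{thm:springs}}\label{sec:applications}

\subsection{Inverse scattering at a fixed energy}\label{sec:scattering}

Fix a regular energy $\lambda$, and write $(f,u)=\sum_xf_x^*u_x$ for column-valued functions. The zeros of $F_\lambda$ on the torus form a smooth hypersurface $M$. Along $M$, the eigenvalue $\lambda$ of $\widehat H_0(z)$ is simple and its band function has nonzero gradient. A \emph{plane wave} is a Bloch solution of $(H_0-\lambda)\psi_0=0$ with multiplier in $M$.

By the Floquet transform and the Sokhotski--Plemelj formula, the limits $R^\pm=(H_0-\lambda\mp i0)^{-1}$ exist entrywise and are adjoint to each other. For finitely supported $\varphi$, the same formula gives
\begin{equation}\label{eq:optical}
\operatorname{Im}(\varphi,R^\pm\varphi)=\pm\int_M|\Pi_z\widehat\varphi(z)|^2\,d\mu(z).
\end{equation}
Here $\Pi_z$ is the orthogonal projection onto $\ker(\widehat H_0(z)-\lambda)\otimes\C^k$, and $\mu$ has a smooth positive density.

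\begin{lemma}\label{lem:division}
If a finitely supported $\varphi$ is orthogonal to all plane waves, then $\varphi=(H_0-\lambda)w$ for a finitely supported $w$. For every finitely supported $w$, one has $R^\pm(H_0-\lambda)w=w$.
\end{lemma}

\begin{proof}
We may take $k=1$. For $z\in M$, the vector $\widehat\varphi(z)$ lies in the range of the Hermitian matrix $\widehat H_0(z)-\lambda$. Hence the vector of Laurent polynomials $\operatorname{adj}(\widehat H_0-\lambda)\widehat\varphi$ vanishes on $M$. The set $M$ is a totally real submanifold of maximal dimension in the smooth part of the irreducible hypersurface $\{F_\lambda=0\}$, so it is Zariski dense there. Therefore $\widehat w=\operatorname{adj}(\widehat H_0-\lambda)\widehat\varphi/F_\lambda$ is a vector of Laurent polynomials, which gives the first claim. For the second, let $\varepsilon\to0$ in
\[
(H_0-\lambda\mp i\varepsilon)^{-1}(H_0-\lambda)w=w\pm i\varepsilon(H_0-\lambda\mp i\varepsilon)^{-1}w .\qedhere
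\]
\end{proof}

Let $H=H_0+W$ be a local perturbation. Then $H-\lambda$ is elliptic by Lemma~\ref{lem:examples}(i).

The maps $I+WR^\pm$ are bijections of the space of finitely supported functions. Since $W$ has finite rank, it suffices to check injectivity. If $\varphi=-WR^\pm\varphi$, then $(\varphi,R^\pm\varphi)$ is real. By \eqref{eq:optical} and Lemma~\ref{lem:division}, $w=R^\pm\varphi$ is finitely supported and $(H-\lambda)w=\varphi+Ww=0$. Lemma~\ref{lem:corner} gives $w=0$, so $\varphi=0$.

Consequently each plane wave $\psi_0$ generates a unique \emph{scattering solution}
\[
\psi=\psi_0-R^+W\psi,
\]
and $(H-\lambda)\psi=0$. The \emph{scattering amplitude} is the function $(\phi_0,W\psi)$ of two plane waves $\phi_0,\psi_0$. Up to known factors, it is the kernel of the scattering matrix minus the identity.

\begin{lemma}\label{lem:density}
A finitely supported $f$ that is orthogonal to all scattering solutions is orthogonal to all solutions of $H-\lambda$.
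\end{lemma}

\begin{proof}
Write $f=(I+WR^-)\varphi$. Then $0=(f,\psi)=(\varphi,\psi+R^+W\psi)=(\varphi,\psi_0)$ for all plane waves $\psi_0$. By Lemma~\ref{lem:division}, $\varphi=(H_0-\lambda)w$ with $w$ finitely supported, and so $f=(H-\lambda)w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scattering}]
(i) Suppose that the amplitudes agree, and let $\psi,\psi'$ be generated by the same plane wave. The function $\varphi=W\psi-W'\psi'$ is orthogonal to all plane waves, so $\psi'-\psi=R^+\varphi$ is finitely supported. These functions $\varphi$ span a finite-dimensional space. Hence there is one finite set $D$ such that $\psi=\psi'$ on $O=X\setminus D$ for all incident waves.

By Lemmas~\ref{lem:density} and \ref{lem:duality}(i), we have $\cR(H-\lambda)\cap\cF(O)=\cR(H'-\lambda)\cap\cF(O)$. Lemma~\ref{lem:duality}(ii) now yields \eqref{eq:exterior}. By Theorem~\ref{thm:exterior}, $H'-\lambda=g(H-\lambda)h$ with $g=h=I$ outside a finite set.

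Self-adjointness gives $g_xH_{xy}h_y=h_x^*H_{xy}g_y^*$ on every edge. If the edge is extreme and $g_y=h_y^*$, it follows that $g_x=h_x^*$. By passing repeatedly to the highest neighbor, one joins every site to infinity along extreme edges. Thus $g=h^*$.

Conversely, let $H'-\lambda=h^*(H-\lambda)h$ and put $\psi'=h^{-1}\psi=\psi+w$, where $w$ is finitely supported. Then $(H'-\lambda)\psi'=0$, so $W'\psi'=W\psi-(H_0-\lambda)w$. By Lemma~\ref{lem:division}, $\psi'$ is the scattering solution of $H'$ generated by $\psi_0$. Pairing the last identity with $\phi_0$ shows that the amplitudes agree.

(ii) On an extreme edge we have $U'_{xy}=h_x^*U_{xy}h_y$ with $U_{xy}$ and $U'_{xy}$ unitary. So the unitarity of $h$ propagates from infinity to every site.

(iii) Let $h$ and $\tilde h$ be the gauges at the energies $\lambda\ne\tilde\lambda$. Then $h_x^*H_{xy}h_y=H'_{xy}=\tilde h_x^*H_{xy}\tilde h_y$ on extreme edges, and the equality $h=\tilde h$ propagates from infinity. Subtracting the two identities in (i) gives $(\tilde\lambda-\lambda)I=(\tilde\lambda-\lambda)h^*h$.
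\end{proof}

It remains to exhibit regular energies. We use the Bertini--Krull theorem in the following form \cite{Bodin}. If $f_1,f_2\in\C[z_1,\dots,z_d]$ are coprime and $f_1-tf_2$ is reducible for infinitely many $t$, then $f_1/f_2=r(q)$, where $q$ is a rational function and $r$ is a rational function of one variable of degree at least two.

\begin{lemma}\label{lem:regular}
All but finitely many points of the spectrum of $H_0$ are regular if $G$ is a Bravais graph and some vertex of $\conv S$ is primitive in $\Gamma$, or if $H_0$ is the adjacency operator of the diamond graph. For the adjacency operator of $\Z^d$, every $\lambda\in(-2d,2d)\setminus(2d+4\Z)$ is regular.
\end{lemma}

\begin{proof}
In the Bravais case $F_\lambda=b-\lambda$ with $b=\widehat H_0$. In the diamond case $F_\lambda=\lambda^2-b$ with $b=(1+\sum_jz_j)(1+\sum_jz_j^{-1})$. In both cases the Newton polytope of $b$ contains $0$ in its interior and has a primitive vertex. Since $b$ has finitely many critical values, it suffices to exclude $b=r(q)$ with $\deg r\ge2$.

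After a M\"obius change of $q$, we may assume that $\infty$ is a pole of $r$, and that $0$ is also a pole unless $r$ is a polynomial. Then $q$ has no polar divisor in $(\C^*)^d$, so it is a Laurent polynomial. If $0$ is a pole of $r$, the same holds for $1/q$. Then $q$ is a monomial and the Newton polytope of $b$ lies on a line. If $r$ is a polynomial, every vertex of that polytope is divisible by $\deg r$. Both conclusions are false.

For $\Z^d$, the critical values of $b=\sum_j(z_j+z_j^{-1})$ lie in $2d+4\Z$. A nontrivial factorization must have the form $z_dF_\lambda=(z_d+\alpha)(z_d+\alpha^{-1})$, where $\alpha$ is a constant multiple of a monomial in the other variables. Then $\alpha+\alpha^{-1}=\sum_{j<d}(z_j+z_j^{-1})-\lambda$, which forces $d=2$ and $\lambda=0$.
\end{proof}

\subsection{Networks of springs and masses}

\begin{proof}[Proof of Theorem~\ref{thm:springs}]
The static response is always defined. Indeed, if $u$ is supported in $D$ and has zero elastic energy, then $s\cdot u_x=s\cdot u_{x+s}$ for all $x$ and all $s\in S$. Hence $s\cdot u=0$ for all $s$, and $u=0$.

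\medskip\noindent\textbf{Sufficiency.}
Assume \eqref{eq:S}, and let two networks have the same response at the frequency $\omega$. By Lemma~\ref{lem:examples}(ii) and Theorem~\ref{thm:main}, $L'=gLh$ with $g=h=I$ outside $D$. We show that $g=h=I$ everywhere, which gives $\kappa=\kappa'$ and $\omega^2m=\omega^2m'$.

Suppose otherwise. Fix a generic $\theta$, and let $p$ be a highest site with $(g_p,h_p)\ne(I,I)$. For $s\in S$ with $\theta\cdot s>0$, the two blocks on the edge from $p$ to $p+s$ give
\[
g_ps=\rho_ss,\qquad s^Th_p=\rho_ss^T,\qquad\text{where }\rho_s=\kappa'_{p,p+s}/\kappa_{p,p+s}.
\]
These vectors span $\R^d$, so some $\rho_s$ differs from $1$. Let $s$ be the highest vector with this property, and let $V=\{v\in\R^d:g_pv=v\}$. Every element of $S$ is an eigenvector of $g_p$. By \eqref{eq:S}, the eigenspace containing $s$ has dimension at least two. Hence $V+\R s\ne\R^d$.

At the site $y=p+s$ we have $L'_{yy}=L_{yy}$, that is,
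\begin{equation}\label{eq:diagonal}
\sum_{t\in S}(\kappa'_{y,y+t}-\kappa_{y,y+t})\,\hat t\hat t^{T}=\omega^2(m'_y-m_y)I .
\end{equation}
The terms with $y+t$ higher than $p$ vanish. In the remaining terms, either $t=-s$, or $-t$ is higher than $s$ and so $t\in V$. The left side of \eqref{eq:diagonal} thus has range in $V+\R s$, and therefore both sides are zero. Multiplying by a row vector that annihilates $V$ but not $s$, we get $\kappa'_{yp}=\kappa_{yp}$. This contradicts $\rho_s\ne1$.

\medskip\noindent\textbf{Necessity.}
Suppose that the span $V$ of $S\setminus\R s$ is a proper subspace, so that $\R^d=V\oplus\R s$. Then $\hat s\cdot u_x$ and the orthogonal projection of $u_x$ onto $V$ are independent coordinates for $u_x$. The energy of the springs parallel to $s$ involves only the first coordinate, and that of the other springs only the second. The static problem therefore splits into two.

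Let $D$ consist of $n$ consecutive sites on a line parallel to $s$. There are at least $n$ unknown springs on this line. They influence the response only through a scalar DtN matrix indexed by the sites of $\partial D$ on the line, whose number is bounded independently of $n$. For large $n$, we obtain a continuous map from an open subset of a Euclidean space to a space of smaller dimension. It is not injective, by invariance of domain.
\end{proof}

\section{Reconstruction and discussions}\label{sec:discussion}

The proof gives a reconstruction procedure that uses only linear algebra. The data determine $\cR(L)\cap\cF(O)$, which is the row space of $\Sigma_L$, and hence the quotient $\mathcal M=\cF(O)/(\cR(L)\cap\cF(O))$. One then proceeds as follows.
\begin{enumerate}
\item For each $p\in D$, intersect the images in $\mathcal M$ of the spaces $\cF(C_\sigma(p)\setminus D)$ over all chambers $\sigma$. By Lemmas~\ref{lem:duality} and \ref{lem:corner} and Proposition~\ref{prop:point}, the result is the $k$-dimensional space of evaluations at $p$.
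\item Choose a basis in each of these spaces. This fixes a gauge $h$, and extends the quotient map to a map $\cF\to\mathcal M$ with kernel $\cR(Lh)$.
\item For each $x$, find the elements of this kernel supported in $P_x$. They form the row space of $(Lh)_x$.
\end{enumerate}
Unlike in layer stripping, no step uses a previously recovered coefficient. We make no claim about numerical stability.

Some structural hypothesis is necessary in Theorem~\ref{thm:main}. The second half of the proof of Theorem~\ref{thm:springs} shows what happens when stars lie on a line, in violation of (E1). Condition (E2) cannot be dropped either. A Laplacian with positive conductivities on the kagome lattice satisfies (E1) and (E3). Take $D=\{x\}$, and apply the $\Delta$--$Y$ transformation to the two triangles at $x$. The site $x$ then joins two resistors in series. Varying them with fixed total resistance and transforming back gives different conductivities with the same DtN matrix. They are not gauge equivalent, by the proof of Corollary~\ref{cor:models}(ii) with the maximum principle in place of Lemma~\ref{lem:corner}.

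Irreducibility cannot be omitted from Theorem~\ref{thm:scattering}. Let $A$ be the adjacency operator of $\Z^d$, let $\alpha\in(-2d,2d)\setminus(2d+4\Z)$ and $\beta>2d$, and let $w\ge0$ be a nonzero finitely supported function. Put
\[
H_0=(A-\alpha)(A-\beta),\qquad H=H_0+(A-\alpha)w(A-\alpha).
\]
Every plane wave $\psi_0$ at energy $0$ satisfies $(A-\alpha)\psi_0=0$, so the scattering amplitude of $H$ vanishes. If $H=h^*H_0h$ as in Theorem~\ref{thm:scattering}(i), then $h\psi_0-\psi_0$ is a finitely supported solution of $H_0$. This gives $h=1$, which contradicts $H\ne H_0$.

Ellipticity is a sufficient condition. A classification of all periodic graphs on which uniqueness holds is not attempted here.

\end{document}
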